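# Probability monads with de Finetti's theorem at higher types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moss and Perrone call a commutative monad *observational* when random distributions are determined by repeated sampling. This is the uniqueness half of de Finetti's theorem, and together with the existence half it turns the theorem into a universal property. We ask whether this property can hold at every object of a cartesian closed model containing the Markov kernels between standard Borel spaces. For affine monads, in which all programs are total, we prove that it cannot. Observationality forces the privacy equation of name generation, and privacy yields an exchangeable sequence whose mixing distribution makes a program return an integer larger than every numeral. We then construct a well-pointed cartesian closed category carrying an observational probability monad, and also a subprobability monad for which both halves hold at every object. Finally, we show that both halves fail for quasi-Borel spaces. That model also has no natural infinite i.i.d. map, and has a deterministic state which is not thunkable.

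## 1 Introduction

De Finetti's theorem says that an exchangeable random sequence can be produced by choosing a distribution at random and sampling from it independently, and that the law of this distribution is unique. In categorical probability the theorem has become a universal property of the object of distributions [9, 10, 13, 19]. In probabilistic programming it justifies treating a stateful generator with exchangeable outputs as a randomly chosen stateless one. Programs return functions as well as numbers, so one would like to have the theorem at every type. Two earlier results point in this direction.

- Moss and Perrone [19] identify the uniqueness half as a property of a commutative monad, *observationality*. They motivate it by the testing of higher-order programs and prove it for the Giry monad, whose base category has no function spaces.
- Heunen, Kammar, Staton and Yang [12] introduce the cartesian closed category of quasi-Borel spaces and prove a weak existence half at all of its objects. Their theorem compares measures on product σ-algebras, which is coarser than equality in their model.

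Our aim is to decide whether the full universal property extends to function types. We consider all *Borel models*: cartesian closed categories with a commutative monad which interpret the Markov kernels between standard Borel spaces.

The answer depends on whether programs are required to be total. No nondegenerate Borel model with an affine monad has the universal property (Theorem 5.1). There is, however, a Borel model of subprobability which has it at every object, and an affine one which has the uniqueness half (Theorem 6.1).

| Monad | Function types | Affine | Uniqueness | Existence |
|---|---|---|---|---|
| Giry monad on standard Borel spaces | no | yes | yes | yes |
| Probability on quasi-Borel spaces (§7) | yes | yes | no | no |
| $T_1$ (§6) | yes | yes | yes | no |
| $T_\le$ (§6) | yes | no | yes | yes |

The rest of this introduction explains informally why there is no row with four positive entries.

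### 1.1 Private names

Choose a real number $a$ uniformly and return the function which tests for equality with $a$. A caller will almost surely never guess $a$, so one expects

$$a\leftarrow\mathsf{uniform};\ \mathsf{ret}\,(\lambda t.\ t=a)\quad=\quad \mathsf{ret}\,(\lambda t.\ \mathsf{false}).$$

This is the *privacy equation* of the theory of local names [20]. It holds in quasi-Borel spaces for reasons from descriptive set theory [22]. We show that it holds in every observational Borel model, for a different reason. There is a random set which almost surely misses each fixed point, and in which a random point can be planted without changing the joint law of repeated samples.

### 1.2 A loop that cannot stop

Choose $n$ secret numbers $u_1,\dots,u_n$ uniformly. Let $y_n$ be the function which takes a sampler, draws from it for as long as the draws are distinct secrets, and returns the number of successful draws. Each $y_n$ is total.

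By privacy, an unpublished secret makes no difference. The laws of the tuples $(y_n,u_1,\dots,u_n)$ are therefore consistent as $n$ varies, and they are symmetric in the $u_i$. De Finetti's theorem would give a random pair $(y,m)$ in which every sample from $m$ is a new secret of $y$. The program $y(m)$ could then return no integer.

### 1.3 Outline

Section 2 states the de Finetti property for a commutative monad, and Section 3 defines Borel models. In Section 4 we derive privacy from observationality, and in Section 5 we prove the impossibility theorem.

Section 6 constructs the monads $T_\le$ and $T_1$. Section 7 treats models whose monad restricts to the Giry monad, in particular quasi-Borel spaces. Section 8 discusses related work and the limits of our results.

## 2 Background on monads

Let $T$ be a commutative monad on a category $\mathbb C$ with finite products. We write $A\rightsquigarrow X$ for morphisms of the Kleisli category $\mathsf{Kl}(T)$. A *state* on $X$ is a morphism $1\rightsquigarrow X$, or equivalently a global element of $TX$.

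We describe morphisms in the monadic metalanguage, with $\mathsf{ret}\,x$ for the unit and $x\leftarrow m;\ k$ for sequencing. Commutativity allows independent lines of a program to be exchanged. The monad is *affine* if $T1\cong1$. In that case a line whose result is unused may be deleted, and $\mathsf{Kl}(T)$ is a Markov category.

### 2.1 Observationality and exchangeability

For $n\ge0$, the sampling map $\mathsf{samp}_n:TX\rightsquigarrow X^n$ is

$$\mathsf{samp}_n(m)=x_1\leftarrow m;\ \dots;\ x_n\leftarrow m;\ \mathsf{ret}\,(x_1,\dots,x_n).$$

**Definition 2.1** ([19, Definition 6.1]). The monad $T$ is *observational* if, for every $X$, the maps $\mathsf{samp}_n$ are jointly monic in $\mathsf{Kl}(T)$.

For a function $\sigma:\{1,\dots,n\}\to\{1,\dots,N\}$, let $\pi_\sigma:X^N\to X^n$ be the map $x\mapsto(x_{\sigma 1},\dots,x_{\sigma n})$.

**Definition 2.2.** An *exchangeable family* is a sequence of morphisms $p_n:A\rightsquigarrow X^n$ with $\pi_\sigma p_N=p_n$ for every injection $\sigma$. A *mixing morphism* for it is a morphism $\rho:A\rightsquigarrow TX$ with $\mathsf{samp}_n\,\rho=p_n$ for all $n$. The monad has the *de Finetti property* if it is observational and every exchangeable family has a mixing morphism.

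For affine $T$, this says that the sampling maps exhibit $TX$ as the limit in $\mathsf{Kl}(T)$ of the objects $X^n$ along the maps $\pi_\sigma$ with $\sigma$ injective. If $\mathsf{Kl}(T)$ has countable Kolmogorov powers, an exchangeable family is the same as a morphism $A\rightsquigarrow X^{\mathbb N}$ invariant under finite permutations. The property is then the form of de Finetti's theorem in [19, §8.2].

**Example 2.3.** The Giry monad $G$ on standard Borel spaces has the de Finetti property [10, 19].

### 2.2 Parameters

We will need sequences which are exchangeable jointly with another random value.

**Lemma 2.4.** *Let $T$ be affine with the de Finetti property. Let $p_n$ be states on $Z\times X^n$ with $(1\times\pi_\sigma)p_N=p_n$ for all injections $\sigma$. Then there is a unique state $\rho$ on $Z\times TX$ with $(1\otimes\mathsf{samp}_n)\rho=p_n$ for all $n$.*

*Proof.* Let $i:Z\times TX\to T(Z\times X)$ be the strength, and define $r:T(Z\times X)\rightsquigarrow Z\times TX$ by

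$$r(M)=(z,x)\leftarrow M;\ \mathsf{ret}\,(z,T\pi_2(M)).$$

Let $d_n:Z\times X^n\to(Z\times X)^n$ copy the first component. Let $e_n:(Z\times X)^{n+1}\to Z\times X^n$ keep the first $Z$-component and the last $n$ $X$-components. Since $T$ is affine, in $\mathsf{Kl}(T)$ we have

$$ri=1,\qquad \mathsf{samp}_n\, i=d_n(1\otimes\mathsf{samp}_n),\qquad(1\otimes\mathsf{samp}_n)\,r=e_n\,\mathsf{samp}_{n+1}.$$

The family $d_np_n$ is exchangeable, so it has a unique mixing state $\rho'$. By the third equation, $\rho=r\rho'$ satisfies $(1\otimes\mathsf{samp}_n)\rho=e_nd_{n+1}p_{n+1}=p_n$. Conversely, for any solution $\rho$ the second equation gives $i\rho=\rho'$, and the first gives $\rho=r\rho'$. ∎

## 3 Borel models

Let $\mathsf{Sbs}$ be the category of standard Borel spaces and Borel maps. Let $\mathsf{BorelStoch}=\mathsf{Kl}(G)$ be the category of Markov kernels between them.

**Definition 3.1.** A *Borel model* consists of

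- a cartesian closed category $\mathbb C$ with a commutative monad $T$;
- a functor $J:\mathsf{Sbs}\to\mathbb C$ preserving finite products;
- a functor $\mathsf{BorelStoch}\to\mathsf{Kl}(T)$ which agrees with $J$ on objects and Borel maps and preserves tensor products of morphisms.

We usually omit both functors from the notation. The definition ensures that an equation between first-order programs holds in the model whenever it holds for Markov kernels. In particular, we may change variables along a measure-preserving Borel map. We also use two further consequences.

1. A kernel $\Omega\times A\rightsquigarrow B$ curries to a morphism $\Omega\to(A\Rightarrow TB)$ of $\mathbb C$, naturally with respect to Borel maps into $\Omega$.
2. Let $\mu$ be a probability measure on $\Omega$. If $f,g:\Omega\to X$ in $\mathbb C$ have equal restrictions to a Borel set of full measure, then $Tf(\mu)=Tg(\mu)$. This holds because $\mu$ is the image of its restriction to that set.

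The one-object, one-morphism category is a Borel model, so a nondegeneracy condition is needed. We write $[\varphi]\in2$ for the truth value of $\varphi$.

**Definition 3.2.** A Borel model is *nondegenerate* if at least one of the following holds.

- (a) The numerals $1\to\mathbb N$ are jointly epic in $\mathbb C$, and $\mathsf{ret}\,\mathsf{true}\ne\mathsf{ret}\,\mathsf{false}$.
- (b) The functor $\mathsf{BorelStoch}\to\mathsf{Kl}(T)$ is bijective on states of $\mathbb N$ and of $2$.

The first part of (a) holds if $J$ preserves countable coproducts. Condition (b) holds if the model contains $\mathsf{BorelStoch}$ as a full subcategory.

**Lemma 3.3.** *A nondegenerate affine Borel model has no state $\omega$ on $\mathbb N$ such that*

$$l\leftarrow\omega;\ \mathsf{ret}\,[l\ge k]\ =\ \mathsf{ret}\,\mathsf{true}\qquad\text{for every numeral }k.\tag{1}$$

*Proof.* In case (b), $\omega$ would be a probability measure giving mass $1$ to each set $\{l:l\ge k\}$, which is impossible.

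In case (a), consider the morphisms $\mathbb N\to T2$ given by

$$g(k)=l\leftarrow\omega;\ \mathsf{ret}\,[l>k],\qquad g'(k)=l\leftarrow\omega;\ \mathsf{ret}\,[l<k].$$

By (1) they take the values $\mathsf{ret}\,\mathsf{true}$ and $\mathsf{ret}\,\mathsf{false}$ on every numeral, so they are constant. Since $T$ is affine, $k\leftarrow\omega;\,g(k)$ equals $\mathsf{ret}\,\mathsf{true}$, and $k\leftarrow\omega;\,g'(k)$ equals $\mathsf{ret}\,\mathsf{false}$. These two programs are equal by commutativity, a contradiction. ∎

## 4 Privacy in the observational case

Let $K=2^{\mathbb N}$ be the Cantor space, with the fair-coin measure $\mathsf U$, and put $F=(K\Rightarrow T2)$. Define $\chi:K\to F$ and $o:1\to F$ by

$$\chi(a)=\lambda t.\ \mathsf{ret}\,[t=a],\qquad o=\lambda t.\ \mathsf{ret}\,\mathsf{false}.$$

**Theorem 4.1.** *Every observational Borel model satisfies the privacy equation*

$$a\leftarrow\mathsf U;\ \mathsf{ret}\,\chi(a)\ =\ \mathsf{ret}\,o.\tag{2}$$

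The proof rests on a lemma of ordinary probability theory.

**Lemma 4.2.** *There are a standard Borel probability space $(D,\mu)$ and a Borel set $S\subseteq D\times K$, with sections $S_d\subseteq K$, having the following properties.*

1. *For every $t\in K$, we have $\mu\{d:t\in S_d\}=0$.*
2. *There is a Borel map $\psi:K\times D^{\mathbb N}\to D^{\mathbb N}$, carrying $\mathsf U\otimes\mu^{\mathbb N}$ to $\mu^{\mathbb N}$, such that on a Borel set of full measure*
$$S_{\psi(a,d)_i}=S_{d_i}\cup\{a\}\qquad\text{for all }i.$$

*Proof.* Partition $\mathbb N$ into consecutive intervals $I_k$ of size $2^k$. An element of $D$ is a pair $(j,f)$, where $j\in\prod_kI_k$ and $f$ assigns a bit to every finite binary string. Under $\mu$, all the $j_k$ and all the values of $f$ are independent and uniform.

Write $t|m=(t_0,\dots,t_{m-1})$, and define

$$t\in S_{(j,f)}\iff f(t|j_k)=t_{j_k}\ \text{ for all but finitely many }k.$$

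Thus $f$ tries to predict the next bit of $t$, and it is examined at the positions $j_k$. For fixed $t$ and $j$, the predictions succeed independently with probability $1/2$. This proves (1).

For (2), let $a$ and $d_i=(j^i,f^i)$ be given. Say that $i$ *owns* a position $m$ if $i$ is the least index for which $m$ occurs in $j^i$. Put

$$g^i(s)=\begin{cases}a_m&\text{if }s=a|m\text{ and }i\text{ owns }m,\\ f^i(s)&\text{otherwise,}\end{cases}\qquad\qquad\psi(a,d)_i=(j^i,g^i).$$

To see that $\psi$ preserves measure, condition on all the $j^i$. Let $\mathcal F_m$ be the σ-algebra generated by $a|m$ and the bits $f^i(s)$ with $|s|<m$. The bits $g^i(s)$ with $|s|<m$ are $\mathcal F_m$-measurable.

Given $\mathcal F_m$, the bit $a_m$ and the bits $f^i(s)$ with $|s|=m$ are independent and fair. The family $(g^i(s))_{i,\,|s|=m}$ is obtained from $(f^i(s))_{i,\,|s|=m}$ by overwriting at most one entry with $a_m$, at a place determined by $\mathcal F_m$. So it too consists of independent fair bits given $\mathcal F_m$. By induction, all the $g^i(s)$ are independent and fair, as required.

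If $t\ne a$, then $t|m\ne a|m$ for large $m$. Hence $t\in S_{(j^i,g^i)}$ if and only if $t\in S_{(j^i,f^i)}$.

Finally, the probability that $i$ does not own $j^i_k$ is at most $i\,2^{-k}$. By the Borel–Cantelli lemma, almost surely every $i$ owns $j_k^i$ for all but finitely many $k$. On this Borel event, $a\in S_{(j^i,g^i)}$ for every $i$. ∎

*Proof of Theorem 4.1.* Define $s:D\to F$ and $s^+:K\times D\to F$ by

$$s(d)=\lambda t.\ \mathsf{ret}\,[t\in S_d],\qquad s^+(a,d)=\lambda t.\ \mathsf{ret}\,[t\in S_d\cup\{a\}].$$

Define elements of $TF$, the second depending on $a:K$, by

$$\nu=d\leftarrow\mu;\ \mathsf{ret}\,s(d),\qquad\nu_a=d\leftarrow\mu;\ \mathsf{ret}\,s^+(a,d).$$

By Lemma 4.2(2), for every $n$,

$$\begin{aligned}a\leftarrow\mathsf U;\ \mathsf{samp}_n(\nu_a)&=(a,d)\leftarrow\mathsf U\otimes\mu^{\mathbb N};\ \mathsf{ret}\,(s^+(a,d_i))_{i<n}\\&=(a,d)\leftarrow\mathsf U\otimes\mu^{\mathbb N};\ \mathsf{ret}\,(s(\psi(a,d)_i))_{i<n}\\&=\mathsf{samp}_n(\nu).\end{aligned}$$

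Observationality therefore gives $a\leftarrow\mathsf U;\ \mathsf{ret}\,\nu_a=\mathsf{ret}\,\nu$ as states on $TF$.

Now let $\mathsf{avg}:TF\to F$ be $\mathsf{avg}(m)=\lambda t.\,(h\leftarrow m;\ h(t))$. By Lemma 4.2(1), the kernel $(a,t)\mapsto(d\leftarrow\mu;\ \mathsf{ret}\,[t\in S_d\cup\{a\}])$ equals $\mathsf{ret}\,[t=a]$ at every point. Thus $\mathsf{avg}(\nu_a)=\chi(a)$ as morphisms $K\to F$, and likewise $\mathsf{avg}(\nu)=o$. Applying $\mathsf{avg}$ to the two equal states gives (2). ∎

## 5 De Finetti's theorem

We can now prove the main negative result.

**Theorem 5.1.** *No nondegenerate Borel model with an affine monad has the de Finetti property.*

Until the end of the proof, suppose that $T$ is affine and has the de Finetti property. By Theorem 4.1, the privacy equation holds. We first use it to produce exchangeable families.

Call a sequence of morphisms $g_n:F^n\to Z$ *coherent* if each $g_n$ is invariant under permutations of its arguments, and

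$$g_{n+1}(h_1,\dots,h_n,o)=g_n(h_1,\dots,h_n).$$

**Lemma 5.2.** *For every coherent sequence $g$ there is a unique state $\rho^g$ on $Z\times TK$ such that, for all $n$,*

$$(1\otimes\mathsf{samp}_n)\rho^g\ =\ u\leftarrow\mathsf U^n;\ \mathsf{ret}\,\big(g_n(\chi u_1,\dots,\chi u_n),\,u\big).\tag{3}$$

*Moreover, $\rho^{\varphi g}=(\varphi\times1)\rho^g$ for every $\varphi:Z\to Z'$.*

*Proof.* Let $p_n$ be the right side of (3). It is invariant under permutations of $K^n$, because $g_n$ and $\mathsf U^n$ are.

If the last coordinate of $p_{n+1}$ is discarded, then $u_{n+1}$ is used only through $\chi u_{n+1}$. By (2) this argument may be replaced by $o$, and coherence then gives $p_n$. Every injection is a standard inclusion followed by a permutation, so Lemma 2.4 applies.

The last claim follows from uniqueness, since $(\varphi\times1)\rho^g$ satisfies (3) for the sequence $\varphi g$. ∎

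*Proof of Theorem 5.1.* Call a Boolean matrix *matchable* if one can choose a true entry in each column, all in different rows. Deleting columns preserves this property, and adding a false row does not affect it. For an $n\times n$ matrix $b$, let $\ell(b)$ be the largest $k\le n$ such that the first $k$ columns form a matchable matrix.

For $h:F^n$ and $v:K^k$, let $h[v]$ be the program which runs each $h_i(v_j)$ once and returns the $n\times k$ matrix of results. Define

$$\begin{aligned}y_n&:F^n\to(TK\Rightarrow T\mathbb N),&y_n(h)&=\lambda m.\ \big(v\leftarrow\mathsf{samp}_n(m);\ b\leftarrow h[v];\ \mathsf{ret}\,\ell(b)\big),\\ c^k_n&:F^n\to(K^k\Rightarrow T2),&c_n^k(h)&=\lambda v.\ \big(b\leftarrow h[v];\ \mathsf{ret}\,[b\text{ is matchable}]\big).\end{aligned}$$

These morphisms are symmetric in $h$, by commutativity. The argument $o$ contributes a false row, so each sequence $c^k$ is coherent. If the last row of an $(n+1)\times(n+1)$ matrix is false, then $\ell$ takes the same value on it as on its upper left $n\times n$ block. Since $T$ is affine, the calls producing the last column and the sample $v_{n+1}$ can then be deleted. So $y$ is coherent too.

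Fix $k$. Define two morphisms with codomain $TK\Rightarrow T2$:

$$\alpha(f)=\lambda m.\ \big(l\leftarrow f(m);\ \mathsf{ret}\,[l\ge k]\big),\qquad\beta(c)=\lambda m.\ \big(v\leftarrow\mathsf{samp}_k(m);\ c(v)\big).$$

We claim that $\alpha y_n=\beta c_n^k$ for all $n$. If $k\le n$, the value $[\ell(b)\ge k]$ says that the first $k$ columns are matchable, and the remaining calls and samples can be deleted. If $k>n$, both sides equal $\lambda m.\,\mathsf{ret}\,\mathsf{false}$. Lemma 5.2 now gives

$$(\alpha\times1)\rho^y=(\beta\times1)\rho^{c^k}.\tag{4}$$

Define a state on $\mathbb N$, independent of $k$, by $\omega=(f,m)\leftarrow\rho^y;\ f(m)$. Using (4) and then (3), we compute

$$\begin{aligned}l\leftarrow\omega;\ \mathsf{ret}\,[l\ge k]&=(f,m)\leftarrow\rho^y;\ \alpha(f)(m)\\&=(c,m)\leftarrow\rho^{c^k};\ v\leftarrow\mathsf{samp}_k(m);\ c(v)\\&=u\leftarrow\mathsf U^k;\ c_k^k(\chi u_1,\dots,\chi u_k)(u)\\&=\mathsf{ret}\,\mathsf{true}.\end{aligned}$$

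The last step holds because the matrix $([u_i=u_j])_{i,j}$ has a true diagonal. So $\omega$ satisfies (1), contradicting Lemma 3.3. ∎

**Remark 5.3.** The proof uses the de Finetti property only at $F$ and at the objects $Z\times K$, where $Z$ is $TK\Rightarrow T\mathbb N$, $TK\Rightarrow T2$ or $K^k\Rightarrow T2$. These are denotations of call-by-value types of order at most two. No subobjects, quotients, conditionals or infinite products in $\mathbb C$ are needed.

**Remark 5.4.** One might replace exchangeable families by states on the cartesian power $X^{\mathbb N}$ which are invariant under finite permutations. This version fails for a simpler reason, provided that $\mathbb C$ has countable products preserved by $J$ and $\mathsf{ret}\,\mathsf{true}\ne\mathsf{ret}\,\mathsf{false}$. For $u:K^{\mathbb N}$, put

$$f(u)=\lambda v.\ \mathsf{ret}\,[v_i=u_i\text{ for all but finitely many }i].$$

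The state $u\leftarrow\mathsf U^{\mathbb N};\ \mathsf{ret}\,((f(u),u_i))_i$ is invariant under finite permutations. Applying its first function to the sequence of second components gives true, but gives false after a shift. So it is not a mixture of shift-invariant sequences.

## 6 Two observational monads

Theorem 5.1 becomes false if we drop either affineness or the existence of mixing morphisms.

**Theorem 6.1.** *There is a well-pointed cartesian closed category $\mathbb C$ with countable coproducts, and a full and faithful functor $J:\mathsf{Sbs}\to\mathbb C$ preserving finite products and countable coproducts. The category carries two commutative monads with the following properties.*

1. *The monad $T_\le$ has the de Finetti property. On standard Borel spaces, its Kleisli category is the symmetric monoidal category of subprobability kernels.*
2. *The monad $T_1$ is affine and observational. On standard Borel spaces, its Kleisli category is $\mathsf{BorelStoch}$.*

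Both are therefore nondegenerate Borel models. Theorem 4.1 and [19, Theorem 7.1] give the following.

**Corollary 6.2.** *For both monads, the privacy equation holds and every deterministic Kleisli morphism is thunkable.*

The rest of this section proves the theorem. We first form a category of unnormalized measures, in which a random distribution is an arbitrary sequence of moments. We then impose bounds and identifications by means of partial equivalence relations.

### 6.1 Unnormalized measures

Let $\mathcal V$ be the category of sets equipped with countable $[0,\infty]$-linear combinations, with $0\cdot\infty=0$. These are the algebras of a commutative monad of countable arity on sets, so $\mathcal V$ is locally presentable and symmetric monoidal closed [16].

An *s-finite kernel* is a countable sum of kernels of bounded mass. Standard Borel spaces and s-finite kernels form an essentially small symmetric monoidal category [23]. It is enriched in $\mathcal V$, and its tensor product is linear in each variable. Let $\mathbb L$ be the category of $\mathcal V$-presheaves on it, with Day convolution [5]. We use only the following standard properties.

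- The category $\mathbb L$ is locally presentable and symmetric monoidal closed. Its hom-sets have countable $[0,\infty]$-linear combinations, preserved in each variable by composition and tensor.
- The Yoneda embedding $\mathsf y$ is full, faithful, linear and strong symmetric monoidal. In particular, $\mathbb L(I,I)=[0,\infty]$.

It follows that countable coproducts in $\mathbb L$ are biproducts.

Let $\mathbb C_0$ be the category of commutative comonoids in $\mathbb L$. Its products are tensor products, and its colimits are formed in $\mathbb L$. Commutative comonoids in a locally presentable symmetric monoidal closed category form a locally presentable category [21]. Since $X\otimes-$ preserves colimits, $\mathbb C_0$ is cartesian closed.

For $X\in\mathbb L$, let $a_n$ be the average of the $n!$ permutations of $X^{\otimes n}$. This idempotent splits. Let $!X$ be the biproduct of the splittings over $n\ge0$. We obtain maps $s_n:{!X}\to X^{\otimes n}$ and $r_n:X^{\otimes n}\to{!X}$, both invariant under permutations, with

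$$s_nr_n=a_n,\qquad s_mr_n=0\quad(m\ne n),\qquad\sum_nr_ns_n=1.$$

The next lemma is a known form of the free exponential [17, 18].

**Lemma 6.3.** *The object $!X$ is the cofree commutative comonoid on $X$. For a commutative comonoid $A$ and $f\in\mathbb L(A,X)$, the corresponding comonoid map $f^\sharp:A\to{!X}$ is determined by $s_nf^\sharp=f^{\otimes n}\mathsf{copy}_n$.*

*Proof.* For each $k$, the maps $s_{n_1}\otimes\dots\otimes s_{n_k}$ are jointly monic, since $\sum r_ns_n=1$. Put $\mathsf{del}=s_0$ and $\mathsf{copy}=\sum_{m,n}(r_m\otimes r_n)s_{m+n}$. Then $(s_m\otimes s_n)\mathsf{copy}=s_{m+n}$. The comonoid laws follow by joint monicity, and $s_n=s_1^{\otimes n}\mathsf{copy}_n$.

The map $f^\sharp=\sum_nr_nf^{\otimes n}\mathsf{copy}_n$ satisfies the stated equations. By joint monicity it is a comonoid map, and it is the only one with $s_1f^\sharp=f$. ∎

### 6.2 Partial equivalence relations

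A *point* of $X\in\mathbb C_0$ is a comonoid map $I\to X$. An object of $\mathbb C$ is an object $X$ of $\mathbb C_0$ with a partial equivalence relation (PER) $\sim$ on its points. We write $|X|=\{q:q\sim q\}$.

For comonoid maps $f,f':X\to Y$, put $f\sim f'$ if $q\sim q'$ implies $fq\sim f'q'$. This is a PER, and its classes are the morphisms of $\mathbb C$.

By construction $\mathbb C$ is well-pointed. Products and exponentials are those of $\mathbb C_0$, with the componentwise PER and the PER just defined, respectively. Countable coproducts are those of $\mathbb C_0$, with the union of the PERs. Here the biproduct projections show that the injections are injective on points and have disjoint images.

Let $JB$ be $\mathsf yB$ with the equality relation. A comonoid map $\mathsf yB\to\mathsf yB'$ is a kernel whose values are zero-one probability measures, and hence is a Borel map. So $J$ is full and faithful, and the points of $\mathsf yB$ are the elements of $B$. The functor $J$ preserves finite products since $\mathsf y$ is monoidal. It preserves countable coproducts since these are biproducts of s-finite kernels, which the linear functor $\mathsf y$ preserves.

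**Definition 6.4.** A *lifting* assigns to each $X\in\mathbb C$ a PER $\approx$ on $\mathbb L(I,X)$, subject to the three conditions below. For $f,f'\in\mathbb L(X,Y)$, write $f\approx f'$ if $q\sim q'$ implies $fq\approx f'q'$.

- (L1) If $q\sim q'$, then $q\approx q'$.
- (L2) If $f\approx f'$ and $m\approx m'$, then $fm\approx f'm'$.
- (L3) The relation $\approx$ is closed under finite convex combinations.

**Lemma 6.5.** *A lifting determines a commutative monad $T$ on $\mathbb C$. The object $TX$ is $!X$, with $m^\sharp\sim m'^\sharp$ if and only if $m\approx m'$. Kleisli morphisms are $\approx$-classes of maps of $\mathbb L$, composed and tensored in $\mathbb L$. The map $\mathsf{samp}_n$ is the class of $s_n$.*

*Proof.* By (L1) and (L2), the $\approx$-classes of maps form a category $\mathbb K$ with the same objects as $\mathbb C$.

Let $m\approx m'$ on $X$ and $w\approx w'$ on $Y$. If $q\sim q'$ on $X$, then $q\otimes1_Y\approx q'\otimes1_Y$ by (L1), so $q\otimes w\approx q'\otimes w'$ by (L2). This says that $1_X\otimes w\approx1_X\otimes w'$, and (L2) gives $m\otimes w\approx m'\otimes w'$. Hence the tensor product descends to $\mathbb K$, and the identity-on-objects functor $\mathbb C\to\mathbb K$ is strict symmetric monoidal.

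For a point $q$ we have $f^\sharp q=(fq)^\sharp$. So $f\approx f'$ if and only if $f^\sharp\sim f'^\sharp$. This gives a bijection $\mathbb K(A,X)\cong\mathbb C(A,TX)$, natural in $A$.

The functor $\mathbb C\to\mathbb K$ thus has a right adjoint. The induced monad is symmetric monoidal, hence commutative, and has Kleisli category $\mathbb K$. The counit is $s_1$, so $\mathsf{samp}_n$ is represented by $s_1^{\otimes n}\mathsf{copy}_n=s_n$. ∎

Both constructions below use empirical distributions. For $N\ge1$, put

$$\epsilon_N=\Big(\frac1N\sum_{i=1}^N\pi_i\Big)^\sharp:X^N\to TX.$$

By (L1) and (L3), this represents a morphism of $\mathbb C$. By multilinearity, $s_n\epsilon_N=N^{-n}\sum_\sigma\pi_\sigma$, where $\sigma$ ranges over all functions $\{1,\dots,n\}\to\{1,\dots,N\}$.

For $t\in\mathbb L(!X,I)$, write $t_n=tr_n$, so that $t=\sum_nt_ns_n$. Keeping only the injective $\sigma$, we get for every $x\in\mathbb L(I,X^{\otimes N})$

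$$t\,\epsilon_N\,x\ \ge\ \sum_{n\le N}N^{-n}\sum_{\sigma\text{ injective}}t_n\pi_\sigma x.\tag{5}$$

Let $\kappa_{N,n}=N(N-1)\cdots(N-n+1)/N^n$ be the proportion of functions that are injective. For fixed $n$, it increases to $1$ as $N\to\infty$.

### 6.3 The subprobability monad

A *test pair* on $X\in\mathbb C$ is a pair $t,t'\in\mathbb L(X,I)$ with $tq=t'q'\le1$ whenever $q\sim q'$. Define

$$m\approx m'\iff tm=t'm'\le1\ \text{ for every test pair }(t,t').$$

If $(t,t')$ is a test pair, then so are $(t',t)$ and $(t',t')$. Hence $\approx$ is symmetric and transitive.

Condition (L1) is immediate. Condition (L3) holds even for coefficients with sum at most $1$. For (L2), if $f\approx f'$ and $(t,t')$ is a test pair on the codomain, then $(tf,t'f')$ is a test pair on the domain. Let $T_\le$ be the resulting monad.

**Lemma 6.6.** *If $(t,t')$ is a test pair on $T_\le X$ and $x\approx x'$ on $X^n$, then $t_nx=t_n'x'$.*

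*Proof.* Let $q_i\sim q_i'$ for $1\le i\le n$. For $z_i\ge0$ with $\sum z_i\le1$, put $m_z=\sum z_iq_i$ and $m_z'=\sum z_iq_i'$. Then $m_z\approx m_z'$, so

$$\sum_kt_k\,m_z^{\otimes k}=t\,m_z^\sharp=t'\,m_z'^\sharp=\sum_kt'_k\,m_z'^{\otimes k}\le1.$$

Both sides are power series in $z$ with nonnegative coefficients. They converge at $z=(1/n,\dots,1/n)$ and agree on the simplex, so their coefficients agree.

The coefficient of $z_1\cdots z_n$ on the left is $n!\,t_n(q_1\otimes\dots\otimes q_n)$, and it is at most $n^n$. Thus $(n^{-n}t_n,\,n^{-n}t'_n)$ is a test pair on $X^n$, which proves the claim. For $n=0$, the same argument with $m=m'=0$ shows that $(t_0,t_0')$ is a test pair. ∎

*Proof of Theorem 6.1(1).* A test pair on $JB$ consists of two copies of a Borel function $B\to[0,1]$. So $m\approx m'$ holds exactly when $m$ and $m'$ are the same subprobability measure. This identifies the Kleisli morphisms between standard Borel spaces.

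For observationality, let $\rho,\rho'$ represent morphisms $A\rightsquigarrow T_\le X$ with $s_n\rho\approx s_n\rho'$ for all $n$. Let $q\sim q'$ in $A$, and let $(t,t')$ be a test pair on $T_\le X$. By Lemma 6.6,

$$t\rho q=\sum_nt_ns_n\rho q=\sum_nt'_ns_n\rho'q'=t'\rho'q'.$$

The common value is at most $1$ because $\rho\approx\rho$. So $\rho\approx\rho'$.

For existence, choose representatives $p_n$ of an exchangeable family, and put $\rho=\sum_nr_np_n$. With $q,q',t,t'$ as before, put $c_n=t'_np_nq'$. For every injection $\sigma$ we have $\pi_\sigma p_N\approx p_n$, so Lemma 6.6 gives

$$t_n\pi_\sigma p_Nq=c_n.$$

Taking $\sigma$ to be the identity shows that $t\rho q=\sum_nc_n=t'\rho q'$.

It remains to bound this sum. The pair $(t\epsilon_N,t'\epsilon_N)$ is a test pair on $X^N$. So (5) gives

$$1\ \ge\ t\,\epsilon_N\,p_Nq\ \ge\ \sum_{n\le N}\kappa_{N,n}\,c_n.$$

Letting $N\to\infty$ gives $\sum_nc_n\le1$. Hence $\rho$ represents a Kleisli morphism. Finally, $s_n\rho=a_np_n\approx p_n$ by exchangeability and (L3). ∎

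### 6.4 The probability monad

Call $m\in\mathbb L(I,X)$ *admissible* if $\mathsf{del}\,m=1$ and $tm=t'm$ whenever $t,t'\in\mathbb L(X,I)$ agree on $|X|$.

Call $t\in\mathbb L(X,I)$ a *total test* if $tq=tq'$ whenever $q\sim q'$, and there is a *complement* $\bar t\in\mathbb L(X,I)$ with $tq+\bar tq=1$ on $|X|$. Then $tm+\bar tm=1$ for every admissible $m$. Define

$$m\approx m'\iff m,m'\text{ are admissible and }tm=tm'\text{ for every total test }t.$$

This is a PER satisfying (L1) and (L3). To check (L2), let $f\approx f':X\to Y$ and $m\approx m'$.

For $q\in|X|$, the element $fq$ is admissible. So $\mathsf{del}\,f$ agrees with $\mathsf{del}$ on $|X|$. Also, if $t,t'$ agree on $|Y|$, then $tf,t'f$ agree on $|X|$. It follows that $fm$ is admissible, and similarly so is $f'm'$.

Let $t$ be a total test on $Y$. For $q\sim q'$ we have $tfq=tf'q'=tfq'$. Thus $tf$ is a total test, with complement $\bar tf$, and it agrees with $tf'$ on $|X|$. Hence $tfm=tfm'=tf'm'$, which proves (L2).

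Let $T_1$ be the resulting monad. It satisfies a law of large numbers.

**Lemma 6.7.** *If $x$ is admissible on $T_1X$ and $t$ is a total test on $T_1X$, then $t\,\epsilon_Ns_Nx\to tx$ as $N\to\infty$.*

*Proof.* The elements of $|T_1X|$ have the form $m^\sharp$ with $\mathsf{del}\,m=1$. For injective $\sigma$ we then have $\pi_\sigma m^{\otimes N}=m^{\otimes n}$. So $t_n\pi_\sigma s_N$ and $t_ns_n$ agree on $|T_1X|$, and hence on $x$. By (5),

$$\liminf_N\ t\,\epsilon_Ns_Nx\ \ge\ \lim_N\sum_{n\le N}\kappa_{N,n}\,t_ns_nx=tx.$$

The same inequality holds for a complement $\bar t$. Both $x$ and $\epsilon_Ns_Nx$ are admissible, so $t+\bar t$ takes the value $1$ on each. The inequality for $\bar t$ therefore gives $\limsup_N t\,\epsilon_Ns_Nx\le tx$. ∎

*Proof of Theorem 6.1(2).* The only admissible element on the terminal object is $1$, so $T_1$ is affine. On $JB$, the admissible elements are the probability measures, and the total tests are the Borel functions into $[0,1]$. So the Kleisli morphisms between standard Borel spaces are the Markov kernels.

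Let $\rho,\rho'$ represent morphisms $A\rightsquigarrow T_1X$ with $s_N\rho\approx s_N\rho'$ for all $N$. For $q\sim q'$, the elements $x=\rho q$ and $x'=\rho'q'$ are admissible, and $\epsilon_Ns_Nx\approx\epsilon_Ns_Nx'$ by (L2). Lemma 6.7 gives $tx=tx'$ for every total test $t$. Hence $\rho\approx\rho'$. ∎

## 7 Examples

### 7.1 Models extending the Giry monad

In any Borel model, the sampling kernel $GB\rightsquigarrow B$ gives a morphism $\iota_B:JGB\to TJB$. A retraction of $\iota_2:[0,1]\to T2$ is an operation of exact inference: it returns the success probability of a Boolean program. When $T$ is this close to the Giry monad, each half of the de Finetti property fails separately.

**Theorem 7.1.** *Consider a Borel model.*

1. *If $\iota_2$ has a retraction and $\mathsf{ret}\,\mathsf{true}\ne\mathsf{ret}\,\mathsf{false}$, then $T$ is not observational.*
2. *Suppose that $J$ is full and faithful and preserves finite coproducts, and that every $\iota_B$ is invertible. Then there is an exchangeable family of states $p_n$ on the powers of $F\times K$ such that $p_2$ does not factor through $\mathsf{samp}_2$.*

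*Proof.* (1) Let $e$ be the retraction, and put $X=([0,1]\Rightarrow T2)\times2$. For $p,q\in[0,1]$, define

$$\gamma(q)=\lambda r.\ \mathsf{ret}\,[r-q\in\mathbb Q],\qquad\theta(q,p)=\big(b\leftarrow\iota_2(p);\ \mathsf{ret}\,(\gamma(q),b)\big):TX.$$

With $p,q$ independent and uniform, let $\rho$ be the law of $\theta(p,p)$ and $\rho'$ the law of $\theta(q,p)$. The Kleisli morphism

$$M\mapsto\big((h,b)\leftarrow M;\ h(e(T\pi_2M))\big)$$

sends $\theta(q,p)$ to $\mathsf{ret}\,[p-q\in\mathbb Q]$. So it sends $\rho$ to true and $\rho'$ to false, and $\rho\ne\rho'$.

To compare $n$ samples, generate the coins as $[w_i<p]$, with $w_1,\dots,w_n$ independent and uniform. Almost surely there is a least $N$ such that every $w_i$ differs from $p$ within the first $N$ binary digits. Let $\tilde p$ have the first $N$ digits of $p$ and the later digits of $q$.

The event $\{N=k\}$ depends only on the first $k$ digits of $p$ and the $w_i$. So $(\tilde p,w)$ has the same law as $(p,w)$. Almost surely, $\gamma(\tilde p)=\gamma(q)$ and $[w_i<\tilde p]=[w_i<p]$ for all $i$. Hence $\mathsf{samp}_n\rho=\mathsf{samp}_n\rho'$.

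(2) The hypotheses make $T$ affine and identify states on standard Borel spaces with probability measures. For $u\in K^{\mathbb Z}$, put $S(u)=\lambda t.\,\mathsf{ret}\,[t=u_i\text{ for some }i]$, and define

$$p_n=u\leftarrow\mathsf U^{\mathbb Z};\ \mathsf{ret}\,\big((S(u),u_1),\dots,(S(u),u_n)\big).$$

This family is exchangeable, because $S$ is invariant under permutations of $\mathbb Z$.

Suppose that $p_2=\mathsf{samp}_2\,\rho$. Define a state on $F\times TK$ by

$$\rho'=M\leftarrow\rho;\ (h,v)\leftarrow M;\ \mathsf{ret}\,(h,T\pi_2M).$$

Consider the morphism $\Phi:F\times JGK\to J([0,1]^2\times GK)$ given by

$$\Phi(h,m)=\big((v\leftarrow m;\ h(v)),\ (v\leftarrow\mathsf U;\ h(v)),\ m\big).$$

Its domain is the coproduct of $F\times J\{\mathsf U\}$ and $F\times J(GK\setminus\{\mathsf U\})$. On each summand, $\Phi$ factors through the Borel set

$$Z=\{(\alpha,\beta,m):m\ne\mathsf U\text{ or }\alpha=\beta\}.$$

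So $\Phi\rho'$ is an ordinary probability measure concentrated on $Z$.

From $p_2$ we read off $\mathbb E\alpha=1$, since $S(u)$ accepts $u_2$. We also get $\mathbb E\beta=0$, since $S(u)$ almost surely rejects an independent uniform point. Finally, $\mathbb E\,m(B)=\mathsf U(B)$ and $\mathbb E\,m(B)^2=\mathsf U(B)^2$ for every cylinder set $B$. Thus almost surely $\alpha=1$, $\beta=0$ and $m=\mathsf U$. This point is not in $Z$, a contradiction. ∎

### 7.2 Quasi-Borel spaces

We recall the following from [12]. A quasi-Borel space is a set $X$ with a set $M_X$ of functions $\mathbb R\to X$. The set $M_X$ contains the constants and is closed under Borel precomposition and countable Borel case distinctions. A subset of $X$ is *measurable* if its preimage under every member of $M_X$ is Borel.

The space $PX$ consists of the measures $\alpha_*\mu$ on these sets, where $\alpha\in M_X$ and $\mu\in G\mathbb R$. The members of $M_{PX}$ are the maps $r\mapsto\alpha_*\kappa(r)$, where $\kappa$ is a Markov kernel. The category is cartesian closed, and $P$ is a commutative affine monad. Standard Borel spaces embed fully, with their countable products and coproducts, and $P$ restricts to $G$ on them.

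Both parts of Theorem 7.1 therefore apply. Moreover, the $p_n$ in part (2) are the marginals of a single state on $(F\times K)^{\mathbb N}$. That state is invariant under all injections of the positive integers into themselves, since each extends to a permutation of $\mathbb Z$.

Three weaker properties fail as well.

**Theorem 7.2.** *In quasi-Borel spaces:*

1. *There is no natural transformation $PX\to P(X^{\mathbb N})$ whose finite marginals are the maps $\mathsf{samp}_n$.*
2. *There is a deterministic state which is not thunkable.*
3. *There are two distinct states on $P(2^{\mathbb R})$, given by samplers whose infinite sequences of outputs have the same law.*

*Proof.* (1) Let $X$ be the set $\mathbb N$, with $\alpha\in M_X$ if $\beta\le\alpha\le\beta+1$ for some Borel $\beta:\mathbb R\to\mathbb N$. Every function into $\{k,k+1\}$ belongs to $M_X$. So no measurable set separates $k$ from $k+1$, and $PX$ is a singleton.

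The set of bounded sequences is measurable in $X^{\mathbb N}$, because $(\alpha_n(r))_n$ is bounded exactly when the corresponding $(\beta_n(r))_n$ is.

A transformation as in the statement sends $\mu\in P\mathbb N$ to $\mu^{\mathbb N}$. By naturality along the identity function $\mathbb N\to X$, all these product measures would agree on $X^{\mathbb N}$. But the bounded sequences have measure $1$ when $\mu$ is a Dirac measure, and measure $0$ when $\mu$ is geometric.

(2) Let $X$ be the set $\mathbb R$. Let $M_X$ consist of the composites $wf$, where $f:\mathbb R\to\mathbb R$ is Borel and $w:\mathbb R\to\mathbb R$ is any function with countable fibres. Closure under case distinctions follows from $\mathbb N\times\mathbb R\cong\mathbb R$. Let $\mu\in PX$ be the image of Lebesgue measure on $[0,1]$ under the identity function.

Call a subset of $X^2$ *thin* if it has cardinality continuum and lies on a line of slope $1$. A measurable set $W\subseteq X^2$ and its complement cannot both contain thin sets. Otherwise there is an injection of $\mathbb R$ into the union of the two thin sets under which $W$ has non-Borel preimage. Its two components have finite fibres, so it belongs to $M_{X^2}$, a contradiction.

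Every measurable subset of $X^2$ is Borel in $\mathbb R^2$. If it has positive measure under $\mathsf{copy}\,\mu$, it contains a thin set. By Fubini's theorem, the same holds if it has positive measure under $\mu\otimes\mu$. It follows that these two measures take only the values $0$ and $1$ and are equal. So $\mu$ is deterministic.

Singletons of $X$ are measurable. Let $\varphi:PX\to2$ say whether some singleton has positive mass. The measure $(wf)_*\kappa(r)$ has this property exactly when $f_*\kappa(r)$ has a point mass, which is a Borel condition on $r$. So $\varphi$ is a morphism.

Now $\varphi$ is false at $\mu$ and true at every Dirac measure. Hence $\eta(\mu)\ne P\eta(\mu)$, and $\mu$ is not thunkable by [19, Proposition 3.13].

(3) Identify $\mathbb R$, as a Borel space, with the compact space $V=\prod_{k\ge1}\{1,\dots,2^k\}$. For $x\in V$, put

$$S_x=\{t\in V:t_k=x_k\text{ for infinitely many }k\}.$$

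Let $a$ and $z$ be independent and uniform on $V$. Independently of these, let $C$ contain each $k$ independently with probability $1/k$. Write $x(a,C,z)$ for the sequence agreeing with $a$ on $C$ and with $z$ elsewhere. Let $\nu$ be the law of $S_z$, and let $\nu_a$ be the law of $S_{x(a,C,z)}$ for fixed $a$. The two states are $\mathsf{ret}\,\nu$ and the law of $\nu_a$.

Take independent copies $(C_i,z_i)$, and put $C_i'=C_i\setminus\bigcup_{j<i}C_j$. Since $\sum k^{-2}<\infty$, almost surely each $C_i\setminus C_i'$ is finite. So $S_{x(a,C_i,z_i)}=S_{x(a,C'_i,z_i)}$ for all $i$. The sets $C'_i$ are disjoint, so the sequences $x(a,C'_i,z_i)$ are independent and uniform. The two infinite sequences of samples therefore have the same law.

By the Borel–Cantelli lemmas, $\nu\{S:t\in S\}=0$ for every $t$, whereas $\nu_a\{S:t\in S\}=1$ whenever $\sum_{k:\,t_k=a_k}1/k=\infty$. For each $a$, the latter condition defines a dense $G_\delta$ set of $t$. So the states are separated by the function

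$$m\mapsto\big[\,\{t:m\{S:t\in S\}=1\}\text{ is comeagre}\,\big].$$

This function is a morphism, because for Borel $W\subseteq\mathbb R\times V$ the set of $r$ with comeagre section $W_r$ is Borel [15, Theorem 16.1]. ∎

## 8 Conclusion

### 8.1 Related work

Jacobs and Staton [13] expressed de Finetti's construction as a limit of finite stages. Fritz, Gonda and Perrone [10] proved the existence half synthetically, and Moss and Perrone [19] added uniqueness through observationality. An approach through empirical measures is given in [9]. Existence was already known to fail for general measurable spaces [7]. That counterexample can be avoided by restricting the spaces or the measures, whereas Theorem 5.1 applies to every nondegenerate affine Borel model.

The de Finetti theorem of [12] concerns finite prefixes and equality on product σ-algebras. Theorems 7.1(2) and 7.2(1) are consistent with it. They show that it cannot be strengthened to equality in $P(X^n)$, nor stated with a natural infinite i.i.d. map.

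The privacy equation comes from Pitts and Stark [20]. Sabok, Staton, Stein and Wolman [22] proved it for quasi-Borel spaces, and its conflict with conditioning and positivity is studied in [8, 22]. To our knowledge, its derivation from observationality and its conflict with exchangeability are new.

Our probabilistic arguments draw on familiar ideas. Couplings up to finitely many changes belong to the theory of exact coupling [24]. Undetectable paths planted in random trees are studied in [1]. The countable set in Theorem 7.1(2) is related to the improper conditional distributions of Blackwell and Dubins [2].

Section 6 also builds on known constructions. These are the free exponential [17, 18], module models of linear logic [25], and liftings defined by tests [14]. Inequality (5) is the comparison between sampling with and without replacement used by Diaconis and Freedman [6].

The closest discrete result to Theorem 6.1(1) is the description of the exponential of probabilistic coherence spaces as a limit [4]. Crubillé [3] relates that limit to de Finetti's theorem for standard Borel spaces inside integrable cones. Hamano [11] studies exponentials and orthogonality for s-finite kernels, in categories without closed structure. Our construction combines all Borel kernels, cartesian closure and the de Finetti property at every object.

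### 8.2 Summary

For total higher-order programs with Borel primitives, de Finetti's theorem cannot hold as a universal property at all types (Theorem 5.1). Its uniqueness half can, and the whole property can once subprobabilities are allowed (Theorem 6.1). Neither half holds in quasi-Borel spaces (Section 7).

The impossibility proofs use discontinuous primitives, and say nothing about models containing only continuous maps. We also leave two variants open for affine models outside the scope of Theorem 7.1. One is the existence half on its own. The other is the version for states on $X^{\mathbb N}$ which are invariant under all injections.
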